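\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\st}{\text{\pounds}}
\newcommand{\hst}{\widehat{\text{\pounds}}}
\newcommand{\dd}{^{\bullet\bullet}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\sy}{sy}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{On the linear relations of finite polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elbaz-Vincent and Gangl showed that the finite dilogarithm satisfies Cathelineau's 22-term equation, and that finite polylogarithms satisfy the derivatives of classical functional equations. We prove a converse to each result. Over a perfect field of characteristic $p>3$, the 22-term equation and inversion generate all linear relations among the values of the finite dilogarithm, and characterize it among arbitrary functions. Over any field of characteristic $p$, and for $1\le n\le p-2$, the linear relations among the values of the finite $n$-logarithm are exactly the derivatives of the functional equations of the $(n+1)$-logarithm in characteristic $p$. The latter are defined by the vanishing of their symbol modulo the constants of the derivation.
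\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction and Motivation}

For an odd prime $p$, the finite $n$-logarithm is the polynomial
\[
\st_n(T)=\sum_{k=1}^{p-1}\frac{T^k}{k^n}\in\F_p[T].
\]
Kontsevich \cite{Ko} found that $\st_1$ satisfies the functional equations of the entropy, and that up to a scalar it is the only map $\F_p\to\F_p$ which does. He asked for functional equations for $\st_2$.

Elbaz-Vincent and Gangl \cite{EG} gave two answers. First, $\st_2$ satisfies the 22-term equation of Cathelineau's infinitesimal trilogarithm \cite{C2}, and up to a scalar it is the only polynomial of degree less than $p$ which satisfies it identically \cite[Theorem 4.12, Corollary 4.25]{EG}. Second, the derivative of a functional equation of the classical $(n+1)$-logarithm reduces modulo $p$ to a relation for $\st_n$ \cite[Corollary 6.12]{EG}. This passes through Besser's congruence for $p$-adic polylogarithms \cite{Be}, and needs $p>n+2$.

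Later work includes multiple and parametric versions of $\st_n$ \cite{EG2,AM} and an \'etale counterpart of Besser's theorem \cite{SS}. The case $n=1$ is well understood. Over a perfect field the four-term equation generates all relations \cite{C1,C3,EG}, and \"Unver \cite{U2,U3} has expressed $\st_1$ through the Bloch complex of $F[t]/(t^p)$. For $n\ge2$ we know of no earlier result showing that either answer above gives all relations.

We prove two such results. For a field $F$ of characteristic $p$, put $F\dd=F\setminus\{0,1\}$ and let $\hst_n:F[F\dd]\to F$ be the additive map $c[z]\mapsto c^p\st_n(z)$. Its kernel is the space of linear relations among the values of $\st_n$.

\smallskip
\emph{If $F$ is perfect and $p>3$, the kernel of $\hst_2$ is spanned by the 22-term relations and the inversion relations} (Theorem \ref{22}).
\smallskip

Thus $\st_2$ is unique among all functions, as Kontsevich's $\st_1$ is, with no assumption of polynomiality or degree.

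\smallskip
\emph{For every $F$ and every $1\le n\le p-2$, there is an exact sequence}
\[
\boxed{\begin{array}{c}\text{functional equations of the}\\ \text{$(n+1)$-logarithm over $F$}\end{array}}
\xrightarrow{\ \text{derivative}\ }F[F\dd]\xrightarrow{\ \hst_n\ }F\longrightarrow0
\]
(Theorem \ref{exact}).
\smallskip

Since $\st_{n+p-1}=\st_n$, this covers every finite polylogarithm except $\st_0=(T-T^p)/(1-T)$, and the statement fails for $n=p-1$. The equations on the left have algebraic functions over $F$ as arguments, and their symbol vanishes modulo the constants of the derivation. These constants include the $p$th powers, and we do not claim that the equations lift to characteristic $0$. The proof uses no $p$-adic analysis.

There are two complements. An equation which holds for infinitely many $p$ satisfies Cathelineau's criterion in characteristic $0$, modulo constants (Theorem \ref{uniform}). And the expectation in \cite[Remark 4.24]{EG}, that the duplication and 3-term relations characterize the polynomial $\st_2$, is correct whenever $2$ has order at least $p^{3/4}$ modulo $p$ (Proposition \ref{dup}). We have not proved it for all $p$.

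Part I fixes the definitions and lists the results we quote. Part II contains the statements, and Part III the proofs. References to \cite{EG} use the numbering of its arXiv version.

\part{Preliminary Background}

\section{Groups related to finite polylogarithms}

Throughout, $p$ is an odd prime and $F$ is a field of characteristic $p$. In $F[F\dd]$ the symbols $[0]$ and $[1]$ are read as zero.

\subsection{The infinitesimal groups}
For $a,c\in F\dd$, Cathelineau's bracket is
\begin{align*}
[[a,c]]={}&c[a]+(1-c)[1-a]+a[c]+(1-a)[1-c]\\
&-a\Big[\frac ca\Big]-(1-a)\Big[\frac{1-c}{1-a}\Big]+c(1-a)\Big[\frac{a(1-c)}{c(1-a)}\Big].
\end{align*}

\begin{df}[{\cite[\S2.3, \S3.2]{EG}}]
Let $a,b,c$ run through $F\dd$, with $a\ne b$. The $F$-vector space $\bb_2(F)$ is the quotient of $F[F\dd]$ by the four-term relations
\[
[a]-[b]+a\Big[\frac ba\Big]+(1-a)\Big[\frac{1-b}{1-a}\Big].
\]
The space $\bb_3(F)$ is the quotient of $F[F\dd]$ by the inversion relations $[a]-a[1/a]$ and the 22-term relations
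\[
J(a,b,c)=[[a,c]]-[[b,c]]+a\Big[\Big[\frac ba,c\Big]\Big]+(1-a)\Big[\Big[\frac{1-b}{1-a},c\Big]\Big].
\]
\end{df}

\begin{prop}\label{known}\leavevmode
\begin{enumerate}
\item If $F$ is perfect, then $\dim_F\bb_2(F)=1$ \textup{(\cite[Corollary 4.10]{EG}; see also \cite{C1,C3})}.
\item If $p>3$, then $\hst_2$ factors through $\bb_3(F)$ \textup{(\cite[Proposition 4.7, Theorem 4.12]{EG})}.
\end{enumerate}
\end{prop}

\subsection{The scissors congruence group}
We use Suslin's form of this group: $\mathfrak p(F)$ is the quotient of $\Z[F\dd]$ by the elements
\begin{equation}\label{five}
[a]-[c]+\Big[\frac ca\Big]-\Big[\frac{1-a^{-1}}{1-c^{-1}}\Big]+\Big[\frac{1-a}{1-c}\Big],\qquad a\ne c .
\end{equation}

\begin{lem}\label{divisible}
If $F$ is perfect and $|F|\ge4$, then $\mathfrak p(F)$ is $p$-divisible.
\end{lem}

\begin{proof}
There is an exact sequence
\[
K_3(F)\to\mathfrak p(F)\to (F^\times\otimes F^\times)/\langle x\otimes y+y\otimes x\rangle\to K_2(F)\to0,
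\]
by \cite[Theorem 5.2]{Su} for infinite $F$ and by \cite{Hu} for finite $F$. The groups $K_i(F)$, $i\ge1$, of a perfect field are uniquely $p$-divisible \cite{Hi,Kr}. Hence so are the last two groups in the sequence, and so is the kernel of the map between them. Thus $\mathfrak p(F)$ is an extension of two $p$-divisible groups.
\end{proof}

\section{Functional equations over a differential field}

Let $K$ be a field of characteristic $p$ with a derivation $D$, and let $C=\ker D$ be its field of constants. Since $K^p\subset C$, the group $U=K^\times/C^\times$ is an $\F_p$-vector space.

\begin{df}\label{fe}
For $n\ge1$, the \emph{symbol} is the homomorphism
\[
\sy_{n+1}:\Z[K\dd]\to\textstyle\bigwedge^2U\otimes U^{\otimes(n-1)},\qquad
[f]\mapsto\big((1-f)\wedge f\big)\otimes f^{\otimes(n-1)}.
\]
A \emph{functional equation of the $(n+1)$-logarithm over $(K,D)$} is an element of its kernel.
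\end{df}

This is the tensor of Zagier's criterion \cite{Z}, taken modulo constants.

\begin{ex}\label{reduce}
Let $\sum m_j[f_j]$ lie in the kernel of Goncharov's map $\delta_{n+1}$ over $\Q(t_1,\dots,t_r)$, as in \cite[Corollary 6.12]{EG}. Iterating $\delta$ shows that $\sum m_j((1-f_j)\wedge f_j)\otimes f_j^{\otimes(n-1)}$ vanishes once $2$ is inverted. Suppose that all $f_j$ and $1-f_j$ are units for the Gauss valuation $v$ at $p$. Applying the homomorphism $f\mapsto p^{-v(f)}f \bmod p$, we see that the reduction of $\sum m_j[f_j]$ is a functional equation over $\F_p(t_1,\dots,t_r)$, for every derivation.
\end{ex}

To obtain elements of $F[F\dd]$, we differentiate at a point. Let $R\subset F[[t]]$ be the henselization of $F[t]_{(t)}$; its elements are algebraic functions of $t$. Equip its fraction field with $D=d/dt$. Call $f\in R$ \emph{admissible} if $f\ne0$, $f(0)\ne1$ and $f'/f\in R$.

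\begin{df}
Let $\E_{n+1}(F)$ be the group of functional equations of the $(n+1)$-logarithm with admissible arguments. The \emph{derivation map} sends an admissible $f$ to
\[
\tau([f])=\Big(\frac{f'}{f(1-f)}\Big)(0)\;[f(0)]\in F[F\dd],
\]
and is extended additively.
\end{df}

This is the derivation map of \cite[\S5]{EG}, followed by evaluation at $t=0$.

\part{The Results}

\section{The relations of the finite $n$-logarithm}

The passage from classical to finite polylogarithms can be made entirely in characteristic $p$.

\begin{thm}\label{transfer}
Let $1\le n\le p-2$. If $\sum m_j[f_j]$ is a functional equation of the $(n+1)$-logarithm over $(K,D)$, then
\[
\sum_j m_j\Big(\frac{Df_j}{f_j(1-f_j)}\Big)^{p}\,\st_n(f_j)=0\quad\text{in }K.
\]
\end{thm}

With Example \ref{reduce}, this gives the equations of \cite[Corollary 6.12]{EG} as identities of rational functions, for every $p\ge n+2$ of good reduction. Our main result is the converse.

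\begin{thm}\label{exact}
Let $F$ be any field of characteristic $p$, and let $1\le n\le p-2$. The sequence
\[
\E_{n+1}(F)\xrightarrow{\ \tau\ }F[F\dd]\xrightarrow{\ \hst_n\ }F\longrightarrow0
\]
is exact.
\end{thm}

Taking for $F$ a field of rational functions, we see that every functional equation $\sum c_j^p\st_n(x_j)=0$ is the derivative of a functional equation of the $(n+1)$-logarithm in one more variable.

Say that a function $G:F\dd\to F$ \emph{satisfies} $\sum c_j[z_j]$ if $\sum c_j^pG(z_j)=0$.

\begin{cor}\label{charn}
Let $F$ be perfect and $1\le n\le p-2$. A function $G:F\dd\to F$ satisfies all elements of $\tau(\E_{n+1}(F))$ if and only if it is a constant multiple of $\st_n$.
\end{cor}

\begin{proof}
The condition says that the linear form $[z]\mapsto G(z)^{1/p}$ vanishes on $\tau(\E_{n+1}(F))$. By the theorem, this space is the kernel of the linear form $[z]\mapsto\st_n(z)^{1/p}$.
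\end{proof}

\begin{rem}
Both theorems fail for $n=p-1$; see Remark \ref{sharp}. We do not know whether, for all $n\le p-2$, the equations in Theorem \ref{exact} can be chosen with rational arguments, or with a symbol which vanishes already modulo $F^\times$.
\end{rem}

\section{The case $n=2$}

For the finite dilogarithm, an explicit family independent of $p$ is enough.

\begin{thm}\label{22}
Let $p>3$. If $F$ is perfect, then $\hst_2:\bb_3(F)\to F$ is bijective. In general, $\dim_F\bb_3(F)=1$ if and only if $F$ is perfect.
\end{thm}

The inequality $\dim_F\bb_3(F)\ge1$ is \cite[Corollary 4.14]{EG}. Passing to the perfect closure for (1), and arguing as in Corollary \ref{charn} for (2), we obtain the following answer to Kontsevich's question.

\begin{cor}
Let $p>3$.
\begin{enumerate}
\item If $\sum c_j^p\st_2(z_j)=0$ in a field $F$ of characteristic $p$, then $\sum c_j[z_j]$ is a linear combination of 22-term and inversion relations over the perfect closure of $F$.
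\item If $F$ is perfect, for instance $F=\F_p$, every function $F\dd\to F$ which satisfies the 22-term and inversion relations is a constant multiple of $\st_2$.
\end{enumerate}
\end{cor}

Among polynomials of degree less than $p$, \cite[Theorem 4.23]{EG} characterizes $\st_2$ by the equations
\begin{gather}
T^pP(1-1/T)-P(T)+P(1-T)=0,\label{three}\\
P(T^2)=2(1+T^p)P(T)+2(1-T^p)P(-T),\label{two}
\end{gather}
together with a third condition on $TP'(T)$. We can remove the third condition for many primes.

\begin{prop}\label{dup}
Let $p>3$, and suppose that the subgroup of $\F_p^\times$ generated by $-1$ and $2$ has order at least $p^{3/4}$. Then every $P\in F[T]$ of degree less than $p$ which satisfies \eqref{three} and \eqref{two} is a constant multiple of $\st_2$.
\end{prop}

Under the generalized Riemann hypothesis these primes have density one \cite{EM}.

\section{Equations which do not depend on $p$}

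Let $k=\Q(t_1,\dots,t_r)$ and $V=k^\times/\Q^\times$. An element of $k[k\dd]$ can be reduced modulo almost every prime.

\begin{thm}\label{uniform}
Let $n\ge1$ and $\sum c_j[x_j]\in k[k\dd]$. If $\sum c_j^p\st_n(x_j)=0$ in $\F_p(t_1,\dots,t_r)$ for infinitely many $p$, then
\begin{equation}\label{infsym}
\sum_j\big(c_jx_j\otimes x_j+c_j(1-x_j)\otimes(1-x_j)\big)\otimes x_j^{\otimes(n-1)}=0
\quad\text{in }k\otimes_\Z V^{\otimes n}.
\end{equation}
\end{thm}

\begin{rem}
The tensor \eqref{infsym} is obtained by iterating the first components of Cathelineau's maps $\partial_{n+1},\dots,\partial_2$ \cite[\S2.3]{EG}. The tensors coming from the second components follow from it by antisymmetrization. So \eqref{infsym} is the criterion for an equation of the infinitesimal $(n+1)$-logarithm, modulo $\Q^\times$. The constants lead to arithmetic questions which we do not treat; already $\st_1(2)\equiv(2-2^p)/p$.
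\end{rem}

\part{The Main Proofs}

\section{Proofs for general $n$}

\subsection{Truncated logarithms}
Let $L$ be a field of characteristic $p$. Put $E(u)=\sum_{k<p}u^k/k!$. For a unit $y$ of $L[T]/(T^p)$, put $\lambda(y)=\log(y/y(0))$, where the logarithmic series is truncated in degrees less than $p$. Then
\[
\lambda:\big(L[T]/(T^p)\big)^\times/L^\times\longrightarrow TL[T]/(T^p)
\]
is a group isomorphism with inverse $E$. For $i\ge1$ let $\Li_{1-i}(z)=(z\frac d{dz})^{i-1}\frac z{1-z}$.

\begin{lem}\label{taylor}
For $z\in L\setminus\{1\}$ and $u\in TL[T]/(T^p)$ we have
\[
\lambda\big(1-zE(u)\big)=-\sum_{i=1}^{p-1}\Li_{1-i}(z)\frac{u^i}{i!}.
\]
If $i=p-n$ with $1\le n\le p-2$, then $\Li_{1-i}(z)=\st_n(z)/(1-z)^p$.
\end{lem}

\begin{proof}
The first formula is the Taylor expansion of $\log\frac{1-ze^u}{1-z}$ modulo $u^p$, whose coefficients lie in $\Z_{(p)}[z,(1-z)^{-1}]$. For the second, expand $\Li_{1-i}(z)=\sum_{k\ge1}k^{p-1-n}z^k$ in $\F_p[[z]]$. The coefficients have period $p$, vanish when $p\mid k$, and equal $k^{-n}$ otherwise.
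\end{proof}

\subsection{From classical to finite equations}
We express $\st_n$ as a linear function of the symbol. For $n=1$ the formula is \"Unver's (\cite{U2}, \cite[\S3]{U3}). He also used functionals of this kind in characteristic $0$ to define additive polylogarithms \cite{U1}.

\begin{proof}[Proof of Theorem \ref{transfer}]
By the Leibniz rule, $\epsilon(f)=\sum_{k<p}(D^kf)T^k/k!$ defines a ring homomorphism $K\to K[T]/(T^p)$, and $\epsilon(f)=f$ for $f\in C$. So $f\mapsto u_f=\lambda(\epsilon(f))$ is a homomorphism on $U$. The coefficient of $T$ in $u_f$ is $Df/f$.

In this proof a prime denotes $d/dT$, and $\Res$ denotes the coefficient of $T^{p-1}$. Note that $\Res$ vanishes on derivatives. Define an additive map $\mathcal L:\bigwedge^2U\otimes U^{\otimes(n-1)}\to K$ by
\[
\mathcal L\big((g\wedge f)\otimes h_1\otimes\dots\otimes h_{n-1}\big)
=\Res\big((u_g'u_f-u_f'u_g)\,u_{h_1}\cdots u_{h_{n-1}}\big).
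\]
Fix $f\in K\dd$ and write $u=u_f$, $v=u_{1-f}$. From $\Res\big((vu^n)'\big)=0$ we get
\[
\mathcal L(\sy_{n+1}[f])=\frac{n+1}{n}\Res(v'u^n).
\]
Since $\epsilon(1-f)=1-fE(u)$, Lemma \ref{taylor} gives
\[
v'u^n=-\sum_{i=1}^{p-1}\frac{\Li_{1-i}(f)}{(i-1)!}\,u^{n+i-1}u'.
\]
Now $u^ku'$ is a derivative for $k\le p-2$ and is zero for $k\ge p$, while $\Res(u^{p-1}u')=(Df/f)^p$. Only $i=p-n$ contributes, and
\[
\mathcal L(\sy_{n+1}[f])=-\frac{n+1}{n\,(p-n-1)!}\Big(\frac{Df}{f(1-f)}\Big)^p\st_n(f).
\]
The constant is nonzero because $n\le p-2$. The theorem follows.
\end{proof}

\subsection{The converse}
The first step below writes a function as a polynomial in $x$ with constant coefficients and splits it into linear factors. This device is familiar from Milnor $K$-theory \cite{BT}.

\begin{proof}[Proof of Theorem \ref{exact}]
Evaluating Theorem \ref{transfer} at $t=0$ gives $\hst_n\circ\tau=0$ on $\E_{n+1}(F)$.

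For $c\in F^\times$, the substitution $t\mapsto ct$ preserves $\E_{n+1}(F)$ and multiplies $\tau$ by $c$. Hence $\tau(\E_{n+1}(F))$ is an $F$-subspace. To prove exactness in the middle, we take a linear form $\phi:F[F\dd]\to F$ which vanishes on this subspace, and show that it vanishes on $\ker\hst_n$.

Put $\psi(z)=\phi([z])/(1-z)$ for $z\ne1$, so that $\psi(0)=0$. On the free group generated by the admissible functions, $\phi\circ\tau$ vanishes on the kernel of the symbol. The symbol takes values in an $\F_p$-vector space, so there is an additive map
\[
\Lambda:\textstyle\bigwedge^2U\otimes U^{\otimes(n-1)}\to F
\]
with $\Lambda(\sy_{n+1}[f])=\phi(\tau[f])$ for all admissible $f$. For $x,y\in R^\times$ set
\[
B(x,y)=\Lambda\big((y\wedge x)\otimes x^{\otimes(n-1)}\big).
\]
This is a homomorphism in $y$ which vanishes on constants and on $x$. As a function of the class of $x$ in $U$, it is the diagonal of an $n$-linear map.

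Let $S$ be the henselization of $F[t^p]_{(t^p)}$. Its elements are constants, and $R=\bigoplus_{j=0}^{p-1}St^j$. Call $x\in R$ a \emph{coordinate} if $x(0)=1$ and $x'(0)\ne0$. For a coordinate $x$ we have
\begin{equation}\label{basic}
B(x,1-\beta x)=x'(0)\,\psi(\beta(0))\qquad(\beta\in S,\ \beta(0)\ne1).
\end{equation}
Indeed, this is trivial for $\beta=0$. Otherwise $\beta x$ is admissible, and has the same class in $U$ and the same logarithmic derivative as $x$.

\medskip
\noindent\emph{First step: $B(x,y)=0$ if $x$ is a coordinate and $y\in1+t^pR$.}

The powers $1,x,\dots,x^{p-1}$ form an $F$-basis of $R/t^pR$, hence an $S$-basis of $R$. Let $Z=\F_p\setminus\{1\}$ and $\Pi(X)=\prod_{z\in Z}(1-zX)$. Write $y\,\Pi(x)=Y(x)$, where $Y\in S[X]$ has degree at most $p-1$. Then $Y\equiv\Pi\pmod{t^p}$.

The polynomial $X^{p-1}Y(1/X)/Y(0)$ is monic and reduces to $\prod_{z\in Z}(X-z)$, which has simple roots. By Hensel's lemma it equals $\prod_{z\in Z}(X-\beta_z)$, with $\beta_z\in S$ and $\beta_z(0)=z$. Therefore
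\[
y=Y(0)\prod_{z\in Z}\frac{1-\beta_zx}{1-zx},
\]
and \eqref{basic} gives $B(x,y)=0$.

\medskip
\noindent\emph{Second step: $B$ is determined by $\psi$ when $x$ is a coordinate.}

We claim that the group $\Gamma=(R/t^pR)^\times/F^\times$ is generated by $x$ and the elements $1-zx$, $z\in F\setminus\{1\}$. Up to scalars these are the elements $1+w(x-1)$, $w\in F$. Their images under $\lambda$ are
\[
\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}{i}\,w^i(x-1)^i .
\]
Replace $w$ by $mw$ with $m\in\F_p^\times$. The characters $m\mapsto m^i$ are distinct, so the subgroup generated contains each $w^i(x-1)^i$. The $i$th powers generate $F$ additively, because the $(i-1)$st finite difference of $w^i$ is $i!\,w$ plus an integer. This proves the claim.

Any $y\in R^\times$ can thus be written in $\Gamma$ as $x^k\prod_j(1-z_jx)^{m_j}$. By the first step and \eqref{basic},
\[
B(x,y)=x'(0)\sum_jm_j\psi(z_j).
\]
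This formula has two consequences for a coordinate $x$:
\begin{enumerate}
\item[(a)] $B(x,y)$ depends only on $x$ and $y$ modulo $t^p$;
\item[(b)] $B(x(ct),y(ct))=c\,B(x,y)$ for $c\in F^\times$.
\end{enumerate}
For $1\le i\le p-1$, $c\in F^\times$ and $a\in F$, put
\[
b_i(c,a)=B\big(E(ct),E(at^i)\big),\qquad A_i(a)=b_i(1,a).
\]
The maps $A_i:F\to F$ are additive by (a), and (b) gives
\begin{equation}\label{scale}
b_i(c,a)=c\,A_i(c^{-i}a).
\end{equation}

\medskip
\noindent\emph{Third step: $A_i=0$ for $i\ne p-n$.}

Let $m$ be an integer prime to $p$. Since $E(mt)\equiv E(t)^m\pmod{t^p}$, property (a) and homogeneity give $b_i(m,a)=m^nA_i(a)$. By \eqref{scale} the same value is $m^{1-i}A_i(a)$. So $A_i=0$ unless $p-1$ divides $n+i-1$, that is, unless $i=p-n$.

From now on let $i=p-n$ and $A=A_i$. By \eqref{basic} and Lemma \ref{taylor},
\begin{equation}\label{psi}
\psi(z)=B\big(E(t),1-zE(t)\big)=-\frac1{i!}\,A\Big(\frac{\st_n(z)}{(1-z)^p}\Big).
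\end{equation}

\medskip
\noindent\emph{Fourth step: $A(c^pa)=c\,A(a)$ for all $a,c\in F$.}

For $c\in\F_p$ this is additivity, so let $c\notin\F_p$. We have $E((c+m)t)\equiv E(ct)E(t)^m\pmod{t^p}$. By (a) and multilinearity, $m\mapsto b_i(c+m,a)$ is a polynomial function on $\F_p$ of degree at most $n\le p-2$. Its sum over $\F_p$ is therefore zero. By \eqref{scale} this says
\begin{equation}\label{sum}
c\,A(a\Sigma_0)+A(a\Sigma_1)=0,\qquad\text{where }\ \Sigma_0=\sum_{m\in\F_p}\frac1{(c+m)^i},\quad \Sigma_1=\sum_{m\in\F_p}\frac m{(c+m)^i}.
\end{equation}
As $c^p+m=(c+m)^p$, we have
\begin{equation}\label{sum2}
c^p\Sigma_0+\Sigma_1=\sum_{m\in\F_p}(c+m)^n=0 .
\end{equation}
Differentiating $\sum_m(X+m)^{-1}=(X-X^p)^{-1}$ exactly $i-1$ times shows that $\Sigma_0=(c-c^p)^{-i}\ne0$. Equations \eqref{sum} and \eqref{sum2} give $c\,A(a\Sigma_0)=A(c^pa\Sigma_0)$ for all $a$, which is the assertion.

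\medskip
\noindent\emph{Conclusion.} By \eqref{psi} and the fourth step,
\[
\phi(c[z])=c(1-z)\psi(z)=-\frac1{i!}\,A\big(c^p\st_n(z)\big).
\]
So $\phi$ factors through $\hst_n$, as required.

It remains to see that $\hst_n$ is onto. The coefficient of $t^i$ in $\lambda$ is a surjective homomorphism $\Gamma\to F$. It vanishes on $E(t)$, since $i\ge2$. By the claim of the second step and Lemma \ref{taylor}, the elements $\st_n(z)/(1-z)^p=\hst_n\big((1-z)^{-1}[z]\big)$ generate $F$ additively.
\end{proof}

\begin{rem}\label{sharp}
Let $n=p-1$ and let $F\ne\F_p$ be perfect. The first two steps are unchanged, and the third leaves only $A=A_1$. In the fourth step the coefficient of $m^{p-1}$ is $A(a)$, so the right-hand sides of \eqref{sum} and \eqref{sum2} become $-A(a)$ and $-1$. These changes cancel, and again $A(c^pa)=cA(a)$.

But now $A(1)=B(E(t),E(t))=0$. Hence $A=0$, and $\phi=0$. Thus $\tau$ maps $\E_p(F)$ onto $F[F\dd]$, whereas $\st_{p-1}(z)\ne0$ for $z\notin\F_p$. So Theorems \ref{transfer} and \ref{exact} are false for $n=p-1$.
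\end{rem}

\subsection{Varying the prime}

\begin{proof}[Proof of Theorem \ref{uniform}]
Write $t=(t_1,\dots,t_r)$. Up to rational factors, let $x_j=\prod\pi^{a_{j\pi}}$ and $1-x_j=\prod\pi^{b_{j\pi}}$, where $\pi$ runs through a finite set of pairwise non-proportional irreducible polynomials of positive degree in $\Z[t]$. For a word $w=\pi_1\cdots\pi_n$ in these polynomials, set
\[
g_w=\sum_jc_j\,a_{j\pi_1}\cdots a_{j\pi_{n-1}}\big(a_{j\pi_n}x_j+b_{j\pi_n}(1-x_j)\big)\in k .
\]
These are the coordinates of the tensor \eqref{infsym}, and we must show that they vanish.

For large $p$, define elements of $\F_p(t)$ by $G_w=-g_w^p$ if $w$ has length $n$, and
\[
G_w=\sum_jc_j^p\,a_{j\pi_1}\cdots a_{j\pi_m}\,\st_{n-m}(x_j)\qquad(w=\pi_1\cdots\pi_m,\ 0\le m<n).
\]
We have $d\st_m(x)=\st_{m-1}(x)\,d\log x$ and
\[
d\st_1(x)=-x^p\,d\log x-(1-x)^p\,d\log(1-x).
\]
Hence $dG_w=\sum_\pi G_{w\pi}\,d\log\pi$ for $|w|<n$, and $dG_w=0$ for $|w|=n$.

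Take new variables $s=(s_1,\dots,s_r)$ and $T$. In $\Q(t,s)[[T]]$ put
\[
\omega_\pi=\frac d{dT}\log\pi(t+Ts),\qquad I_\emptyset=1,\qquad I_{\pi w}=\int_0^T\omega_\pi I_w .
\]
The $\pi(t+Ts)$ are non-constant and pairwise coprime in $\Q(t,s)[T]$. After embedding $\Q(t,s)$ in $\mathbb C$, the $\omega_\pi$ are therefore linearly independent combinations of functions $1/(T-\alpha)$. The iterated integrals attached to distinct words in the forms $dT/(T-\alpha)$ are linearly independent over $\mathbb C$ (see \cite{DDMS}). So the $I_w$ with $|w|\le n$ are linearly independent over $\Q(t,s)$.

They are then independent modulo $T^M$ for some $M$. This is the non-vanishing of a minor, so it remains true over $\F_p(t,s)$ for all large $p$. For such $p>M$, integrating the equations for $dG_w$ gives
\[
G_\emptyset(t+Ts)\equiv\sum_{|w|\le n}G_w(t)\,I_w\pmod{T^M}.
\]
Thus $G_\emptyset=0$ forces every $G_w$ to vanish. Each $g_w$ is then zero modulo infinitely many primes, hence zero.
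\end{proof}

\section{Proofs for $n=2$}

\subsection{The 22-term equation}
We use Cathelineau's decomposition of his bracket into a five-term relation and two simpler terms \cite{C2}.

\begin{proof}[Proof of Theorem \ref{22}]
By Proposition \ref{known}(2) and Theorem \ref{exact}, $\hst_2$ maps $\bb_3(F)$ onto $F$. It is Frobenius-semilinear, so $\dim_F\bb_3(F)\ge[F:F^p]$. It remains to prove that $\dim_F\bb_3(F)\le1$ when $F$ is perfect.

By Proposition \ref{known}(1), there are $e\in F\dd$ and a function $h:F\dd\to F$ such that $[a]=h(a)[e]$ in $\bb_2(F)$ for all $a$. The relations $J(a,b,c)$ say that, for each $c$, the rule $[a]\mapsto[[a,c]]$ defines a linear map $\bb_2(F)\to\bb_3(F)$. Applying inversion to the last three terms of the bracket shows that $[[a,c]]=[[c,a]]$ in $\bb_3(F)$. Hence
\[
[[a,c]]=h(a)h(c)\,[[e,e]]\quad\text{in }\bb_3(F).
\]

Let $\phi$ be a linear form on $\bb_3(F)$ which vanishes on $[[e,e]]$, and so on all brackets. We show that $\phi=0$. Put $\sigma(a)=a[a]+(1-a)[1-a]$. Then $[[a,a]]=2\sigma(a)$, so $\phi(\sigma(a))=0$. Writing $\{z\}=[z]/(1-z)$, we have for $a\ne c$
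\begin{align*}
[[a,c]]={}&\frac{1-c}{1-a}\,\sigma(a)+\frac{1-a}{1-c}\,\sigma(c)\\
&+(c-a)\Big(\{a\}-\{c\}+\Big\{\frac ca\Big\}-\Big\{\frac{1-c}{1-a}\Big\}+\Big\{\frac{1-c^{-1}}{1-a^{-1}}\Big\}\Big).
\end{align*}
Inversion reads $\{1/z\}=-\{z\}$. It follows that $[z]\mapsto\phi(\{z\})$ vanishes on the elements \eqref{five}, and defines a homomorphism $\mathfrak p(F)\to F$. The source is $p$-divisible by Lemma \ref{divisible}, and the target is killed by $p$. So $\phi=0$, and $[[e,e]]$ spans $\bb_3(F)$.
\end{proof}

\subsection{The duplication and 3-term equations}

\begin{proof}[Proof of Proposition \ref{dup}]
Let $H=\langle-1,2\rangle\subset\F_p^\times$ and $d=|H|\ge4$. Write $P=\sum a_kT^k$. Adding \eqref{three} to its transform under $T\mapsto1-T$ gives $P(T)=T^pP(1/T)$. So $a_0=0$ and $a_{-k}=a_k$, with indices read modulo $p$. Equation \eqref{two} says that $a_k=4a_{2k}$. Hence $k^2a_k$ is invariant under $H$, and there are $\gamma_j\in F$ with
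\[
a_k=\sum_{0\le j<(p-1)/d}\gamma_j\,k^{-2-jd}\qquad(k\in\F_p^\times).
\]
The polynomial $\st_2$ satisfies both equations \cite[Propositions 4.7 and 4.11]{EG}. Subtracting $\gamma_0\st_2$, we may assume $\gamma_0=0$. Suppose that $P\ne0$; then $d\le(p-1)/2$.

For $0\le m\le d+1$ we have $\sum_ka_kk^m=0$, because every exponent $m-2-jd$ with $j\ge1$ lies strictly between $-(p-1)$ and $0$. So $P$ vanishes to order at least $d+2$ at $T=1$. By inversion, \eqref{three} can be written as $P(T)+(1-T)^pP\big(\frac T{T-1}\big)=P(1-T)$. Therefore
\begin{equation}\label{local}
P(T)+P\Big(\frac T{T-1}\Big)\equiv0\pmod{T^{d+2}}.
\end{equation}

Let $v$ be the order of $P$ at $0$. It is odd, since $a_k=4a_{2k}$. If $v\le d$, the coefficient of $T^{v+1}$ in \eqref{local} gives $2a_{v+1}=va_v$. But $a_{v+1}=a_{(v+1)/2}/4$, which is $0$ for $v>1$ and $a_1/4$ for $v=1$. Both cases are impossible, so $v>d$. As $a_k\ne0$ on the coset $vH$, this coset contains no residue of an integer in $[-d,d]$.

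Put $\zeta=e^{2\pi i/p}$ and $W(r)=\sum_{l=0}^d\zeta^{rl}$. The Gauss sum bound gives $|\sum_{h\in H}\zeta^{rh}|\le\sqrt p$ for $p\nmid r$, and $\sum_{r\bmod p}|W(r)|^2=p(d+1)$. So the number of solutions of $vh\equiv l-l'$ with $h\in H$ and $0\le l,l'\le d$ is
\[
\frac1p\sum_{r\bmod p}|W(r)|^2\sum_{h\in H}\zeta^{rvh}\ \ge\ \frac{d+1}{p}\big(d(d+1)-p^{3/2}\big)>0 .
\]
This is a contradiction.
\end{proof}

\end{document}
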